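\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ip}{Inverse Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Sharp uniqueness in partial inverse problems\\ for Sturm-Liouville operators on trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We consider the Sturm-Liouville operator on a compact tree, with the potential known on an arbitrary set of edges. The data are the Dirichlet spectrum and one more spectrum for each of several observed boundary vertices. For rationally independent edge lengths, we prove that these data determine the potential on an edge if and only if this edge lies on no path of unknown edges joining two unobserved boundary vertices. The criterion fails for some equilateral trees. For a tree with $b$ boundary vertices, arbitrary lengths and $k$ pairwise non-adjacent known edges, we show that the least sufficient number of spectra is $b-k$.

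\vspace{1cm}

{\large\bf 1. Introduction}

\medskip

This paper deals with the recovery of the potential of a Sturm-Liouville operator on a tree from spectra, when a part of the potential is given in advance. Operators on metric graphs describe waves in thin networks. Their direct and inverse spectral theory is presented in \cite{Kur24}.

Uniqueness theorems for complete inverse problems on trees are due to M.I.~Belishev \cite{Bel04}, B.M.~Brown and R.~Weikard \cite{BW05}, and V.A.~Yurko \cite{Yur05}. By Yurko's theorem, the potential on a tree with $b$ boundary vertices is determined by $b$ spectra or by $b-1$ Weyl functions. Stability of this problem was proved in \cite{Bon25}.

Partial inverse problems go back to H.~Hochstadt and B.~Lieberman \cite{HL78}. N.~Bondarenko and C.-T.~Shieh \cite{BS17} proved that $b-1$ spectra suffice if the potential is known on one edge of the tree. They noticed that for several known edges the number of spectra required by their method depends on the position of these edges, and left this number undetermined. Other results concern special positions of the known part, and often use only fractions of the spectra. They cover star graphs \cite{Piv00, Yang10, BY18}, graphs with one unknown boundary edge \cite{Bon21}, and equilateral trees split at a vertex into a known and an unknown subtree \cite{Bon19}. In the last work the problem is reduced to Yurko's problem on the unknown subtree, so the number of spectra involved grows with the number of its boundary vertices.

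In this paper the set of known edges is arbitrary. Our main result says that, for rationally independent lengths, the edges on which two potentials with the same Weyl function at \emph{one} boundary vertex differ form a union of paths between boundary vertices. Conversely, every such path carries a deformation of the potential that cannot be seen from the other boundary vertices. This gives a necessary and sufficient condition for uniqueness on each edge, and the exact number of spectra (Theorems~\ref{thm:main} and~\ref{thm:crit}). For instance, two spectra suffice on any such tree if the potential is known on all boundary edges but two, even though it is unknown on all internal edges. The potentials are only assumed to be integrable, and no disjointness of spectra is required.

For arbitrary lengths the condition remains necessary, but in general it is not sufficient. We prove that it is sufficient whenever each internal vertex meets at least two unknown edges (Theorem~\ref{thm:all}). This contains the uniqueness theorems of \cite{Yur05} and \cite{BS17} and shows that their numbers of spectra are sharp. We do not obtain a criterion for the remaining trees with rationally dependent lengths. We also do not treat recovery from a single spectrum and, unlike \cite{BS17}, we give no reconstruction algorithm.

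{\it Section~2} contains the notation and known facts. In {\it Section~3} we state the inverse problems and derive the main results from several lemmas. These lemmas are proved in {\it Section~4}, and {\it Section~5} is devoted to examples.

\bigskip

{\large\bf 2. Inverse problems on a tree}

\medskip

Let $G$ be a compact tree with the edge set $E$, $|E|\ge 3$, and without vertices of degree~$2$. Let $T=(T_e)_{e\in E}$ be the vector of edge lengths, and let $E_v$ be the set of edges incident to a vertex $v$. The vertices of degree $1$ form the boundary $\partial G$, and $b=|\partial G|$. The edges incident to them are boundary edges. The other vertices and edges are internal. Consider the equations
\begin{equation}\label{eqv}
-y_e''+q_e y_e=\la y_e,\quad e\in E,\qquad \la=\rho^2,
\end{equation}
with a complex-valued potential $q=[q_e]_{e\in E}$, $q_e\in L(0,T_e)$. Potentials are identified if they agree almost everywhere. At each internal vertex $v$ we impose the standard matching conditions
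\begin{equation}\label{MC}
y_e(v)=y_f(v),\quad e,f\in E_v,\qquad \sum_{e\in E_v}y_e'(v)=0,
\end{equation}
where the derivatives are taken in the direction from $v$ into the edge.

Let $\Lambda_0$ be the spectrum of \eqref{eqv}--\eqref{MC} with the Dirichlet conditions on $\partial G$. For $v\in\partial G$, let $\Lambda_v$ be the spectrum obtained when the condition at $v$ is replaced by $y'(v)=0$. Eigenvalues are counted with their multiplicities as zeros of the characteristic functions. The Weyl solution $\Psi_v$ satisfies \eqref{eqv}--\eqref{MC}, equals $1$ at $v$ and vanishes on $\partial G\setminus\{v\}$. The Weyl function $M_v(\la)=\Psi_v'(v)$ is, up to sign, the ratio of the characteristic functions of $\Lambda_v$ and $\Lambda_0$. We use the following result of V.A.~Yurko (see \cite{Yur05}, and \cite{Yur15} for complex potentials).

\begin{prop}\label{prop:Y}
For any compact tree and any boundary vertex $v$, the spectra $\Lambda_0$ and $\Lambda_v$ determine $M_v$, and $M_v$ determines the potential on the edge incident to $v$.
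\end{prop}

From now on all functions are regarded as functions of $\rho\in\mathbb C$. Let $e=[u,w]$ be an edge. Denote by $c_{u,e}$ and $s_e$ the values at $w$ of the solutions of \eqref{eqv} on $e$ with the initial data $(y(u),y'(u))=(1,0)$ and $(0,\rho)$, respectively. The function $s_e$ does not depend on the choice of the end $u$. Since the Wronskian is constant,
\begin{equation}\label{wron}
c_{u,e}(\rho)\,c_{w,e}(\rho)=1\quad\text{if } s_e(\rho)=0,\ \rho\ne0.
\end{equation}
The \emph{branch} $B(u,e)$ is the subtree formed by $e$ and all edges that are reached from $u$ through $e$. In particular, $B(u,e)=G$ for $u\in\partial G$. Let $\rho\, m_{u,e}$ be the Weyl function of $B(u,e)$ at $u$, and let $t_{u,e}$ be the value at $w$ of the corresponding Weyl solution. Then
\begin{equation}\label{mt}
m_{u,e}=\frac{t_{u,e}-c_{u,e}}{s_e},\qquad
t_{u,e}=\begin{cases}\Bigl(c_{w,e}-s_e\sum\limits_{f\in E_w\setminus\{e\}}m_{w,f}\Bigr)^{-1},& w\notin\partial G,\\[2mm] 0,& w\in\partial G.\end{cases}
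\end{equation}

Let $\mathcal X$ be the family of subtrees consisting of all branches and all single edges, and let $T_X$ be the total length of $X\in\mathcal X$. Define the matrix $H_X$, indexed by the internal vertices of $X$, as follows. Its diagonal entries are $\sum_{e\in E_w}c_{w,e}/s_e$, the entry for an edge $e=[u,w]$ is $-1/s_e$, and the other entries vanish. This is the matrix of the Kirchhoff conditions written in terms of the values at the vertices. Put
$$
\Delta_X=\det H_X\prod_{e\in X}s_e ,
$$
so that $\Delta_X=s_e$ for a single edge. The entire function $\Delta_X$ is the characteristic function of the Dirichlet problem on $X$, multiplied by a power of $\rho$. The poles of the Weyl functions of $X$ are among its zeros. Taking the Schur complement at an internal vertex $w$, we get (cf.\ \cite[Lemma~4]{BS17})
\begin{equation}\label{schur}
t_{u,e}=\frac{\prod_{f\in E_w\setminus\{e\}}\Delta_{B(w,f)}}{\Delta_{B(u,e)}}\quad (e=[u,w]),\qquad
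h_w:=-\sum_{f\in E_w}m_{w,f}=\frac{\Delta_G}{\prod_{f\in E_w}\Delta_{B(w,f)}}.
\end{equation}

Replace $s_e$ by $\sin\vv_e$, and both $c_{u,e}$ and $c_{w,e}$ by $\cos\vv_e$. Then $\Delta_X$ turns into a trigonometric polynomial $p_X(\vv)$ on the torus $\mathbb T=(\mathbb R/2\pi\mathbb Z)^E$. The standard asymptotics of the solutions of \eqref{eqv} give
\begin{equation}\label{asympt}
\Delta_X(\rho)=p_X(\rho T)+O\bigl(|\rho|^{-1}\exp(T_X|\im\rho|)\bigr),\quad|\rho|\to\iy .
\end{equation}
For $\theta\in\mathbb T$, the superscript $\theta$ indicates that this replacement is made with $\vv=\theta+\rho T$. For example, $\Delta_X^\theta(\rho)=p_X(\theta+\rho T)$. The algebraic relations \eqref{mt} and \eqref{schur} hold for these functions as well. By \eqref{asympt}, if $x_n$ are real, $|x_n|\to\iy$ and $x_nT\to\theta$ in $\mathbb T$, then
\begin{equation}\label{shift}
\Delta_X(x_n+\rho)\to\Delta_X^\theta(\rho)\quad\text{locally uniformly in }\mathbb C.
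\end{equation}

\bigskip

{\large\bf 3. Partial inverse problems}

\medskip

In this section we obtain the main results. The proofs of the lemmas are postponed to Section~4. Fix a set $K\subset E$ of known edges and a nonempty set $S\subset\partial G$ of observed vertices.

\begin{ip}\label{ip:1}
Given $q_e$ for $e\in K$ and the spectra $\Lambda_0$ and $\Lambda_v$, $v\in S$, find $q$.
\end{ip}

\begin{ip}\label{ip:2}
Given $q_e$ for $e\in K$ and the Weyl functions $M_v$, $v\in S$, find $q$.
\end{ip}

We say that the data \emph{determine} $q_e$ if any two potentials with the same data coincide on $e$. By Proposition~\ref{prop:Y}, the data of the first problem give the data of the second one. A tilde will mark the objects related to a second potential $\tilde q$.

A path in $G$ is called \emph{free} if it joins two distinct vertices of $\partial G\setminus S$ and contains no edge of $K$. Free paths obstruct uniqueness, whatever the lengths and the known part of the potential are.

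\begin{lem}\label{lem:non}
Let a path $P$ join two boundary vertices $v'$ and $v''$, and let the potential be given arbitrarily outside $P$. It has extensions $q^a$, $a\ge0$, real and bounded on $P$, such that any two of them differ on every edge of $P$, while $\Lambda_0$, $\Lambda_v$ and $M_v$, $v\in\partial G\setminus\{v',v''\}$, do not depend on $a$.
\end{lem}

{\bf Rationally independent lengths.} Suppose that the numbers $T_e$ are linearly independent over $\mathbb Q$. We show that there is no other obstruction. Let $M_o=\tilde M_o$ for one vertex $o\in\partial G$, which we take as the root, and put
$$
K_*=\{e\in E\colon q_e=\tilde q_e\}.
$$
The edge $e_o=[o,w_1]$ incident to the root belongs to $K_*$ by Proposition~\ref{prop:Y}.

\smallskip

{\bf Step 1.} We first show that the spectra of different subtrees rarely meet. Let $\mathcal R\subset\mathbb T$ be the closed set of points at which either $p_X=p_Y=0$ for two distinct $X,Y\in\mathcal X$, or some $p_X$ vanishes together with its derivative in the direction $T$. For a given $\theta$, a point $\mu\in\mathbb C$ is called \emph{resonant} if it is real and $\theta+\mu T\in\mathcal R$. A sequence in $\mathbb C$ is called \emph{sparse} if it has $o(r)$ terms in the disc $|\rho|\le r$ as $r\to\iy$. Zeros and poles are counted with multiplicities.

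\begin{lem}\label{lem:res}
Let $X\in\mathcal X$ and $\theta\in\mathbb T$.

(i) The zeros of $\Delta_X^\theta$ are real. There is $y_0>0$ such that $|\Delta_X^\theta(\rho)|$ and $|\Delta_X(\rho)|$ lie between two positive multiples of $\exp(T_X|\im\rho|)$ for $|\im\rho|\ge y_0$. The number of zeros of these functions in the strip $|\re\rho-x|\le1$ is bounded uniformly in $x\in\mathbb R$.

(ii) The resonant points form a sparse set, and $\Delta_X^\theta$ has non-resonant zeros.

(iii) Let $\mathcal N$ consist of $0$ and of all points at which at least two of the functions $\Delta_Y\tilde\Delta_Y$, $Y\in\mathcal X$, vanish. Then $\mathcal N$ is sparse.
\end{lem}

{\bf Step 2.} Let $w$ be an internal vertex. Denote by $U_w$ the branch at $w$ containing the root. The other branches at $w$ are called \emph{lower}. A \emph{side branch} of $w$ is a branch $B(u,f)$ that contains neither $o$ nor $w$, where $u\ne w$ is an internal vertex of the path from $o$ to $w$. We say that it is attached at $u$. Let $\Pi_w$ and $A_w$ be the products of $\Delta_X$ over the lower branches and over the side branches of $w$, respectively.

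Let $\Psi^{(w)}$ and $M^{(w)}$ be the Weyl solution and the Weyl function of the tree $U_w$ at $o$. Put
$$
Z_w=\rho^{-1}\bigl(M_o-M^{(w)}\bigr).
$$
On $U_w$, the difference $\Psi_o-\Psi^{(w)}$ equals $\Psi_o(w)$ times the Weyl solution of $U_w$ at $w$. Computing its derivative at $o$, and then using \eqref{schur}, we obtain
\begin{equation}\label{Z}
Z_w=\frac{t_{o,e_o}}{s_{e_o}}\prod_{e=[u,u']}t_{u,e}\,t_{u',e}=\frac{A_w^2\,\Pi_w}{\Delta_G\,\Delta_{U_w}},
\end{equation}
where the product runs over the edges of the path from $w_1$ to $w$.

Let $W$ consist of the internal vertices incident to edges of $K_*$ and of all internal vertices on the paths from them to $o$. Our aim is to prove that
\begin{equation}\label{aim}
Z_w=\tilde Z_w,\quad w\in W.
\end{equation}
This is true for $w=w_1$, because $U_{w_1}=e_o\in K_*$.

\smallskip

{\bf Step 3.} If \eqref{aim} fails, we translate the functions $\tilde Z_w/Z_w-1$ to infinity along the real axis and normalize them. The limits satisfy linear conditions in which the potentials no longer appear. To state them, put
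$$
D^\theta=\prod_{X\in\mathcal X}(\Delta_X^\theta)^4,\qquad \tau=4\sum_{X\in\mathcal X}T_X .
$$
An \emph{admissible system} consists of a point $\theta\in\mathbb T$ and meromorphic functions $\zeta_w$, $w\in W$, such that $\zeta_{w_1}=0$, the functions $D^\theta\zeta_w$ are entire,
\begin{equation}\label{growth}
|D^\theta(\rho)\zeta_w(\rho)|\le C_\eps\exp(\tau|\im\rho|+\eps|\rho|)\quad\text{for every }\eps>0,
\end{equation}
and the following conditions hold for all $w\in W$ at every non-resonant point $\mu$.
\begin{itemize}
\item[(A1)] If $A_w^\theta(\mu)\ne0$, then $\zeta_w/h_w^\theta$ is analytic at $\mu$.
\item[(A2)] If $\Delta_X^\theta(\mu)=0$ for a side branch $X$ of $w$ attached at $u$, then $\zeta_w-2\zeta_u$ is analytic at $\mu$.
\item[(A3)] If $s_e^\theta(\mu)=0$ for a boundary edge $e\in K_*\cap E_w$, then $\zeta_w$ is analytic at $\mu$.
\item[(A4)] If $s_e^\theta(\mu)=0$ for an internal edge $e=[u,w]\in K_*$, then $(\zeta_w-\zeta_u)/s_e^\theta$ is analytic at $\mu$.
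\end{itemize}
The system is called \emph{bounded} if \eqref{growth} holds with $\eps=0$, and \emph{trivial} if all $\zeta_w$ vanish identically.

\begin{lem}\label{lem:limit}
If \eqref{aim} fails, then there exists a nontrivial admissible system.
\end{lem}

{\bf Step 4.} The next lemma is the central point of the argument. Together with Lemma~\ref{lem:limit}, it proves \eqref{aim}.

\begin{lem}\label{lem:liouv}
Every admissible system is trivial.
\end{lem}

{\bf Step 5.} It remains to return from $Z_w$ to the Weyl functions of the branches.

\begin{lem}\label{lem:back}
If $Z_w=\tilde Z_w$ and $e\in K_*\cap E_w$, then $h_w=\tilde h_w$ and $m_{w,e}=\tilde m_{w,e}$.
\end{lem}

Suppose that an internal vertex $w$ is incident to exactly one edge $f\notin K_*$. Then $w\in W$. By \eqref{aim} and Lemma~\ref{lem:back}, the sums $h_w$ and $\tilde h_w$ agree, and so do their terms for all $e\ne f$. Hence $m_{w,f}=\tilde m_{w,f}$. Proposition~\ref{prop:Y} for the tree $B(w,f)$ gives $f\in K_*$, a contradiction. So any path in $E\setminus K_*$ can be continued within $E\setminus K_*$ until both of its ends reach $\partial G$. We have proved the following theorem.

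\begin{thm}\label{thm:main}
Let the edge lengths be rationally independent, and let two potentials have the same Weyl function at one boundary vertex. Then the set of edges on which they differ is a union of paths, each joining two boundary vertices.
\end{thm}

If the two potentials have the same data in Inverse Problem~\ref{ip:2}, these paths avoid $K$. By Proposition~\ref{prop:Y} they do not end in $S$, so they are free. Remove from $G$ the interiors of the edges of $K$, and denote by $\varkappa(K)$ the number of remaining components that meet $\partial G$ (isolated vertices included). There is no free path exactly when each of these components contains at most one vertex of $\partial G\setminus S$. Together with Lemma~\ref{lem:non}, this gives the criterion.

\begin{thm}\label{thm:crit}
Let the edge lengths be rationally independent.

(i) In each of Inverse Problems~\ref{ip:1} and~\ref{ip:2}, the data determine $q_e$ if and only if $e$ lies on no free path. In particular, they determine $q$ on $G$ if and only if there is no free path.

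(ii) For a given $K$, the least size of a nonempty set $S$ for which $q$ is determined equals $\max\{1,\,b-\varkappa(K)\}$. Thus the least number of spectra in Inverse Problem~\ref{ip:1} is
$$
\max\{2,\ b+1-\varkappa(K)\}.
$$
\end{thm}

\begin{remark}
Fix $o\in S$. In Theorem~\ref{thm:crit} it is enough to know $q_e$, $e\in K$, on an arbitrarily short segment adjacent to the end of $e$ nearest to $o$. Indeed, insert a vertex of degree $2$ into each segment, keeping the lengths rationally independent. The absence of such vertices is used only in Case~3 of the proof of Lemma~\ref{lem:liouv}, whereas the new vertices other than $w_1$ fall under Case~1. So Theorem~\ref{thm:main} holds for the subdivided tree and yields $q_e=\tilde q_e$ on the whole of $e$.
\end{remark}

{\bf Arbitrary lengths.} Without a condition on the lengths, Theorem~\ref{thm:crit} is false (see Section~5). The following sufficient condition holds in all cases.

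\begin{lem}\label{lem:cover}
Suppose that $E\setminus K$ is covered by subtrees without common vertices, each of which has at most one end vertex outside $S$. Then the data of Inverse Problem~\ref{ip:2} determine $q$ on $G$.
\end{lem}

Suppose that every internal vertex is incident to at least two edges outside $K$. After the removal of $K$, each of the $|K|+1$ components is either a boundary vertex or a subtree with all its ends in $\partial G$. Hence $\varkappa(K)=|K|+1<b$. If there is no free path, these subtrees satisfy the condition of Lemma~\ref{lem:cover}. Using Lemma~\ref{lem:non} again, we arrive at the following result.

\begin{thm}\label{thm:all}
Let the edge lengths be arbitrary, and let every internal vertex be incident to at least two edges outside $K$. (This holds, for example, if no two edges of $K$ are adjacent.) Then the data of Inverse Problem~\ref{ip:1} or~\ref{ip:2} determine $q$ on $G$ if and only if there is no free path. The least number of spectra is $b-|K|$, and the least number of Weyl functions is $b-|K|-1$.
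\end{thm}

For $|K|=0$ and $|K|=1$, the sufficiency part is the uniqueness theorem of \cite{Yur05} and of \cite{BS17}, respectively.

\bigskip

{\large\bf 4. Proofs}

\medskip

{\bf 4.1. Proof of Lemma~\ref{lem:non}.}
We use the double commutation formula (see \cite{GT96}). The loss of uniqueness caused by common Dirichlet eigenvalues is known from the three spectra problem \cite{GS99}.

Let $x\in[0,\ell]$ be the arc length on $P$. In this proof, primes denote $d/dx$. Put $q_e=-\pi^2/T_e^2$ on the edges of $P$, and let $\phi\in C^1[0,\ell]$ solve $\phi''=q\phi$, $\phi(0)=0$, $\phi'(0)=1$. Then $\phi$ vanishes exactly at the vertices of $P$. Define
$$
\omega(x)=1+a\int_0^x\phi^2(\xi)\,d\xi,\qquad q^a=q-2(\ln\omega)''\ \text{ on }P.
$$
The function $(\ln\omega)'=a\phi^2/\omega$ vanishes at the vertices and strictly increases with $a$ at all other points. So different values of $a$ give different potentials on every edge of $P$.

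Let $\la\ne0$, and let $y$ solve \eqref{eqv} on an edge of $P$. Differentiation shows that
$$
y^a=y-\frac{a\phi}{\la\omega}\,(\phi'y-\phi y')
$$
solves the equation with the potential $q^a$. At the ends of the edge,
$$
y^a=y,\qquad (y^a)'=y'-\frac{a(\phi')^2}{\la\omega}\,y .
$$
Hence $s_e$ does not depend on $a$. At an internal vertex of $P$ the coefficient $a(\phi')^2/(\la\omega)$ is the same on both sides, so the two corrections cancel in the Kirchhoff sum. Therefore $H_G$ and $\Delta_G$ do not depend on $a$. Moreover, for $v\ne v',v''$, the Weyl solution for $q^a$ equals $(\Psi_v)^a$ on $P$ and $\Psi_v$ elsewhere. So $M_v$ does not depend on $a$. The same is then true of $M_v\Delta_G$, and hence of $\Lambda_v$. \qed

\medskip

{\bf 4.2. Entire functions.}
We use three classical facts \cite{Lev96}. If a quotient of entire functions of exponential type is entire, it is of exponential type. The indicator $\mathfrak h$ of a nonzero entire function of exponential type satisfies $\mathfrak h(\alpha)+\mathfrak h(\alpha+\pi)\ge0$. For a sparse sequence $\{z_j\}$, the product $\rho^k\prod_{z_j\ne0}(1-\rho^2/z_j^2)$ is an entire function of exponential type zero.

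\begin{lem}\label{lem:ent}
(i) Let $F$ be a quotient of entire functions of exponential type. If its poles are sparse and $F(iy)=O(e^{-a|y|})$ as $y\to\pm\iy$ for some $a>0$, then $F\equiv0$.

(ii) Let $F=(F_1,\dots,F_k)\not\equiv0$ be entire, and let $|F|:=\max_j|F_j|\le C_\eps\exp(\tau|\im\rho|+\eps|\rho|)$ for every $\eps>0$. Then there are real $x_n\to+\iy$ such that $F(x_n+\rho)/|F(x_n)|$ converges locally uniformly to an entire vector function $F^*$ with $|F^*(0)|=1$ and $|F^*(\rho)|\le\exp(\tau|\im\rho|)$.
\end{lem}

\begin{proof}
(i) Remove the poles by multiplying $F$ by a nonzero function of type zero. The product is entire of exponential type, and its indicator is negative at $\pm\pi/2$. So it vanishes.

(ii) The function $V(\rho)=\ln|F(\rho)|-\tau|\im\rho|$ is upper semicontinuous, and it is subharmonic off the real axis. The indicator inequality with $\alpha=0$ gives $\limsup_{x\to+\iy}V(x)/x=0$. Hence there are $r_n\to\iy$ and positive $\eta_n\to0$ such that
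$$
V(2r_n+\rho)\le V(2r_n)+\eta_n^2r_n\quad\text{on }Q_n=\{\rho=x+iy\colon|x|,|y|\le r_n\}.
$$
Put $J_n(\rho)=\eta_n(x^2-y^2+2r_n|y|)/r_n$. This function is harmonic off the real axis and vanishes at $0$. On $Q_n$ it is at least $\eta_n|\rho|^2/r_n$ and has Lipschitz constant at most $3\eta_n$.

Let $z_n$ be any point at which $V(2r_n+\rho)-J_n(\rho)$ attains its maximum over $Q_n$. Comparison with $\rho=0$ gives $|z_n|\le\sqrt{\eta_n}\,r_n$. For large $n$ the point $z_n$ is real: otherwise, by the maximum principle, a whole open half of $Q_n$ would consist of maximum points. For $x_n=2r_n+z_n$ we obtain
$$
V(x_n+\rho)\le V(x_n)+3\eta_n|\rho|,\quad|\rho|\le r_n/2 .
$$
It remains to apply Montel's theorem.
\end{proof}

{\bf 4.3. Proof of Lemma~\ref{lem:res}.}
The linear flow on the torus was brought into the study of quantum graphs by F.~Barra and P.~Gaspard \cite{BG00}. Irreducibility of secular polynomials is due to P.~Kurasov and P.~Sarnak (see \cite{Kur24}), and L.~Alon \cite{Alon22} used it to show that common eigenvalues have density zero. We include a direct proof of the version needed here.

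(i) An edge $e$ contributes to $H_X^\theta$ a $2\times2$ block, or a diagonal entry of this block. The block has the eigenvectors $(1,\pm1)$ and the eigenvalues $-\tan(\vv_e/2)$ and $\cot(\vv_e/2)$, where $\vv_e=\theta_e+\rho T_e$. For $\im\rho>0$ both eigenvalues have negative imaginary parts, so $H_X^\theta$ is invertible. As $\im\rho\to+\iy$, this matrix tends uniformly to $\operatorname{diag}(-i|E_w|)$. The lower half-plane is treated by conjugation. This proves the first two claims for $\Delta_X^\theta$, and \eqref{asympt} gives the estimate for $\Delta_X$. By \eqref{shift}, the real translates of either function form a normal family without zero limits. Hurwitz's theorem now bounds the number of zeros.

(ii) We claim that $p_X$ is a form of degree one in each pair $(\cos\vv_e,\sin\vv_e)$, $e\in X$, and that it is irreducible over $\mathbb R$ as a polynomial in these variables. This is clear for a single edge. Let $X=B(u,e)$, $e=[u,w]$, and let $p_1,\dots,p_d$ correspond to the branches $B(w,f)$, $f\ne e$. Denote by $\dot p_j$ the derivative of $p_j$ with respect to the angle of the edge incident to $w$. By induction, \eqref{mt} and \eqref{schur} show that the functions $m_{w,f}$ turn into $-\dot p_j/p_j$, and
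$$
p_X=\cos\vv_e\prod_jp_j+\sin\vv_e\sum_j\dot p_j\prod_{k\ne j}p_k .
$$
The $p_j$ are irreducible and depend on disjoint sets of variables. If the coefficients of $\cos\vv_e$ and $\sin\vv_e$ had a common factor, some $p_j$ would divide $\dot p_j$. Then $\dot p_j=cp_j$ with a real constant $c$, contrary to $\ddot p_j=-p_j$. The claim follows.

For $X\ne Y$, the forms $p_X$ and $p_Y$ involve different sets of variables, so they are coprime. The derivative of $p_X$ in the direction $T$ is a form of the same degrees. It is also coprime with $p_X$, since otherwise $\Delta_X^\theta(\rho)=p_X(\theta)e^{c\rho}$ with a real $c$, contrary to (i). Therefore $\mathcal R$ is the preimage, under the covering $\mathbb T\to(\mathbb{RP}^1)^E$, of a real algebraic set of codimension at least $2$. It follows that the compact set $\mathcal R'=\{\vv+xT\colon\vv\in\mathcal R,\ |x|\le1\}$ has measure zero.

By Weyl's equidistribution theorem, the upper density of the set
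$$
\{x\in\mathbb R\colon\operatorname{dist}(\theta+xT,\mathcal R')\le\eps\}
$$
tends to zero with $\eps$. Consider a real sequence $\{x_j\}$ with a bounded number of terms in each unit interval, such that $\operatorname{dist}(\theta+x_jT,\mathcal R)\to0$. For every $\eps>0$, the above set contains all but finitely many of the segments $[x_j-1,x_j+1]$. So every such sequence is sparse.

The resonant points are zeros of $D^\theta$, and hence are sparse by (i). If all zeros of $\Delta_X^\theta$ were resonant, the function $1/\Delta_X^\theta$ would contradict Lemma~\ref{lem:ent}(i).

(iii) By (i), the set $\mathcal N$ lies in a horizontal strip. Let $z_j\in\mathcal N$, $z_j\to\iy$, $(\re z_j)T\to\vv$ and $\im z_j\to y$. By \eqref{shift}, two of the functions $\Delta_Y^\vv$ vanish at $iy$. Hence $y=0$ and $\vv\in\mathcal R$. Thus $\operatorname{dist}((\re z)T,\mathcal R)\to0$ as $z\to\iy$ in $\mathcal N$, and the preceding argument applies with $\theta=0$. \qed

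\medskip

{\bf 4.4. Proof of Lemma~\ref{lem:limit}.}
Put
$$
R_w=\frac{\tilde Z_w}{Z_w}=\frac{\tilde A_w^2\,\tilde\Pi_w\,\Delta_G\,\Delta_{U_w}}{A_w^2\,\Pi_w\,\tilde\Delta_G\,\tilde\Delta_{U_w}},\qquad
D=\prod_{X\in\mathcal X}(\Delta_X\tilde\Delta_X)^2,\qquad F_w=D\,(R_w-1).
$$
Both $DR_w$ and $D$ are products that contain, for each $X$, four factors of the form $\Delta_X$ or $\tilde\Delta_X$. So $F_w$ is entire, and $F_w=O(|\rho|^{-1}\exp(\tau|\im\rho|))$ by \eqref{asympt}. Apply Lemma~\ref{lem:ent}(ii) to $F=(F_w)_{w\in W}\not\equiv0$. Then $\eps_n:=|F(x_n)|\to0$, and we may assume that $x_nT\to\theta$. By \eqref{shift},
$$
\eps_n^{-1}\bigl(R_w(x_n+\rho)-1\bigr)\to\zeta_w(\rho):=F_w^*(\rho)/D^\theta(\rho)
$$
locally uniformly outside the zeros of $D^\theta$. These functions satisfy \eqref{growth}, not all of them vanish, and $\zeta_{w_1}=0$.

Let $\mu$ be non-resonant. If $D^\theta(\mu)\ne0$, conditions (A1)--(A4) are obvious. Otherwise exactly one function $\Delta_X^\theta$ vanishes at $\mu$, and its zero is simple. Take a closed disc $O$ centered at $\mu$ and containing no other zeros of $D^\theta$. For large $n$, each of $\Delta_X$ and $\tilde\Delta_X$ has one simple zero in $O_n=x_n+O$, and the other characteristic functions have none. By the maximum principle, a locally uniform limit on $O\setminus\{\mu\}$ of functions analytic in $O$ is analytic at $\mu$. So it suffices to find suitable functions analytic in $O_n$, divide them by $\eps_n$, and pass to the limit.

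(A1) Here $X$ is not a side branch of $w$. We use the expression \eqref{schur} for $h_w^\theta$. If $X$ is a lower branch at $w$, then $(R_w-1)\Delta_X$ is analytic in $O_n$. If $X=U_w$, the same is true of $(R_w-1)\tilde\Delta_X$. In both cases $\zeta_w\Delta_X^\theta$ is analytic at $\mu$, as required. Let $X=G$. Since $M_o=\tilde M_o$, we have
$$
\frac{R_w-1}{\Delta_G}=\frac{M^{(w)}-\tilde M^{(w)}}{\rho}\cdot\frac{\Delta_{U_w}}{A_w^2\,\Pi_w}.
$$
This function is analytic in $O_n$, so $\zeta_w/\Delta_G^\theta$ is analytic at $\mu$. For the remaining $X$, both $\zeta_w$ and $1/h_w^\theta$ are analytic at $\mu$.

(A2) The factor $\Delta_X$ enters $Z_w$ with exponent $2$ and $Z_u$ with exponent $1$. So $R_w/R_u^2-1$ is analytic in $O_n$. As $\eps_n\to0$, the corresponding limit is $\zeta_w-2\zeta_u$.

(A3) Here $\Delta_X=s_e=\tilde\Delta_X$, so $R_w$ is analytic in $O_n$.

(A4) Here $X=e$ is not a branch, and $s_e=\tilde s_e$. At the zero of $s_e$ in $O_n$, the Weyl functions of all branches are finite, so $t_{u,e}t_{w,e}=1$ by \eqref{wron} and \eqref{mt}. By \eqref{Z}, we have $Z_u=Z_w$ at this point, and likewise $\tilde Z_u=\tilde Z_w$. Hence $(R_w-R_u)/s_e$ is analytic in $O_n$. \qed

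\medskip

{\bf 4.5. Proof of Lemma~\ref{lem:liouv}.}
We use two operations on nontrivial admissible systems. The first is the multiplication of all $\zeta_w$ by one nonzero entire function of exponential type zero. It clearly preserves admissibility.

The second is the passage to a limit. Apply Lemma~\ref{lem:ent}(ii) to $F=(D^\theta\zeta_w)_{w\in W}$, assume that $\theta+x_nT\to\theta^*$, and put $\zeta_w^*=F_w^*/D^{\theta^*}$. The result is a nontrivial \emph{bounded} admissible system. Indeed, let $\mu$ be non-resonant for $\theta^*$, and let $O$ be a small disc centered at $\mu$. Since $\mathcal R$ is closed, for large $n$ the disc $x_n+O$ contains no points resonant for $\theta$. It contains a zero of $\Delta_X^\theta$ only if $\Delta_X^{\theta^*}(\mu)=0$. So, for each of the conditions (A1)--(A4) that applies at $\mu$, the corresponding function of the old system is analytic in $x_n+O$, and the maximum principle applies as in Section~4.4. For the same reason, if $\zeta_w/h_w^\theta$ is entire, then so is $\zeta_w^*/h_w^{\theta^*}$. Under both operations, zero components remain zero.

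Suppose that nontrivial admissible systems exist. Choose one with the largest number of zero components, and let $w\in W$ be a vertex nearest to $o$ with $\zeta_w\not\equiv0$. Then $w\ne w_1$, and $\zeta_u=0$ for all internal vertices $u$ between $o$ and $w$. By (A1) and (A2), the function $\zeta_w/h_w^\theta$ is analytic at all non-resonant points. Its product with $D^\theta\Delta_G^\theta$ is entire, so its poles are sparse by Lemma~\ref{lem:res}. Remove them by the first operation, and then apply the second one.

Keeping the same notation, we get a nontrivial bounded system for which $\zeta_w/h_w^\theta$ is entire. This function is of exponential type, and it is bounded for $|\im\rho|\ge y_0$ by Lemma~\ref{lem:res}(i). By the Phragm\'en--Lindel\"of and Liouville theorems, it is constant:
\begin{equation}\label{const}
\zeta_w=\ga h_w^\theta .
\end{equation}
Here $\ga\ne0$, because the number of zero components was maximal. By the definition of $W$, one of the following three cases occurs.

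\smallskip

{\it Case 1: the edge $e=[u,w]$ leading from $w$ towards $o$ belongs to $K_*$.} Since $\zeta_u=0$, condition (A4) shows that $\zeta_w$ vanishes at the non-resonant zeros of $s_e^\theta$. Such zeros exist by Lemma~\ref{lem:res}(ii), and $h_w^\theta$ does not vanish at them by \eqref{schur}. This contradicts \eqref{const}.

\smallskip

{\it Case 2: $w$ is incident to a boundary edge $e\in K_*$.} At a non-resonant zero of $s_e^\theta$, the function $\zeta_w$ is analytic by (A3), while $h_w^\theta$ has a pole by \eqref{schur}. This again contradicts \eqref{const}.

\smallskip

{\it Case 3: an edge $f=[w,w']$ leads away from $o$ to a vertex $w'\in W$.} We show that the residues of $\Gamma:=\zeta_{w'}/h_{w'}^\theta$ are incompatible with boundedness. Put $Y=B(w,f)$. Since $|E_w|\ge3$, there is another lower branch $X=B(w,g)$ at $w$. It is a side branch of $w'$.

By Lemma~\ref{lem:res}(ii), there are points $\vv^X,\vv^Y\in\mathbb T\setminus\mathcal R$ with $p_X(\vv^X)=0$ and $p_Y(\vv^Y)=0$. Let $\psi\in\mathbb T$ have the coordinates of $\vv^Y$ on the edges of $Y$, and those of $\vv^X$ on all other edges. The side branches of $w'$ have no edges in common with $Y$. Therefore $\psi$ has the following properties.
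\begin{itemize}
\item[(a)] $\Delta_X^\psi$ has a simple zero at $\rho=0$, and the other factors of $A_{w'}^\psi$ do not vanish there.
\item[(b)] $m_{w,g}^\psi$ has a simple pole at $0$. Indeed, at the point $\vv^X$, the sum $h_w$ has a simple pole by \eqref{schur}, its other terms are regular, and $m_{w,g}$ involves only the edges of $X$.
\item[(c)] The function
$$
k:=\frac{\Delta_Y}{s_f\,\Pi_{w'}}=\frac{c_{w',f}}{s_f}-\sum_{e\in E_{w'}\setminus\{f\}}m_{w',e}
$$
satisfies $k^\psi(0)=0$, and its denominator $s_f^\psi\,\Pi_{w'}^\psi$ does not vanish at $0$.
\end{itemize}
Fix $r\in(0,1)$ such that $D^\psi$ has no zeros for $0<|\rho|\le r$. The real numbers $x$ for which $\theta+xT$ lies in a given neighborhood of $\psi$ have positive lower density, whereas the resonant points are sparse. So there are real $x_n$ such that $\theta+x_nT\to\psi$ and the discs $O_n=\{|\rho-x_n|\le r\}$ contain no resonant points.

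By (a), for large $n$ the function $A_{w'}^\theta$ has exactly one zero $\mu_n$ in $O_n$. It is a zero of $\Delta_X^\theta$, and $\mu_n-x_n\to0$. By (A1), the function $\Gamma$ is analytic in $O_n\setminus\{\mu_n\}$. The system is bounded, and all the functions $\Delta^\theta$ are bounded and bounded away from zero on $\partial O_n$, uniformly for large $n$. Hence $\Gamma$ is uniformly bounded on these circles, and its residues at the points $\mu_n$ are bounded.

On the other hand, $h_{w'}^\theta$ is analytic and nonzero at $\mu_n$ by \eqref{schur}. So (A2) and \eqref{const} give
$$
\Res_{\mu_n}\Gamma=-\frac{2\ga}{h_{w'}^\theta(\mu_n)}\Res_{\mu_n}m_{w,g}^\theta .
$$
By (b), the residues on the right tend to a nonzero limit. Among the functions $m_{w,e}^\theta$, $e\in E_w$, only $m_{w,g}^\theta$ has a pole at $\mu_n$, and $s_f^\theta(\mu_n)\ne0$. Thus \eqref{mt} gives $t_{w',f}^\theta(\mu_n)=0$, and consequently
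$$
h_{w'}^\theta(\mu_n)=k^\theta(\mu_n)\to k^\psi(0)=0
$$
by (c). So the residues of $\Gamma$ tend to infinity. This contradiction completes the proof. \qed

\medskip

{\bf 4.6. Proof of Lemma~\ref{lem:back}.}
Let $X$ be $G$ or a branch at $w$. By \eqref{Z} and the equality $Z_w=\tilde Z_w$, the functions $\Delta_X$ and $\tilde\Delta_X$ have the same zeros, with multiplicities, outside the set $\mathcal N$ of Lemma~\ref{lem:res}(iii). By \eqref{schur}, the function $\beta=\tilde h_w/h_w$ has no poles outside $\mathcal N$. Put
$$
\alpha_f=\tilde m_{w,f}-\beta m_{w,f},\quad f\in E_w .
$$
At a point outside $\mathcal N$, at most one of these functions can have a pole. Their sum is zero, so none of them has a pole there.

Since $q_e=\tilde q_e$, formula \eqref{mt} yields
$$
s_e\alpha_e+(1-\beta)c_{w,e}=\tilde t_{w,e}-\beta t_{w,e}.
$$
The poles of the left-hand side lie in $\mathcal N$ and have bounded orders by Lemma~\ref{lem:res}(i), so they are sparse. By \eqref{schur} and Lemma~\ref{lem:res}(i), as $\rho=iy$, $y\to\pm\iy$, the function $\beta$ is bounded and the right-hand side is $O(e^{-T_e|y|})$. Lemma~\ref{lem:ent}(i) shows that both sides vanish. Therefore
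$$
\frac{1-\beta}{s_e}=-\frac{\alpha_e}{c_{w,e}} .
$$
By \eqref{wron}, this function has no poles outside $\mathcal N$. It is also $O(e^{-T_e|y|})$ on the imaginary axis, so it vanishes by the same lemma. Thus $\beta=1$ and $\alpha_e=0$. \qed

\medskip

{\bf 4.7. Proof of Lemma~\ref{lem:cover}.}
The argument extends the cutting of boundary edges used in \cite{Yur05, BS17}. It is similar in spirit to zero forcing on graphs \cite{AIM08}.

Let $q$ and $\tilde q$ have the same data. Put $\de_{u,e}=\tilde m_{u,e}-m_{u,e}$, and $\sigma_u=\sum_{e\in E_u}\de_{u,e}$ for internal $u$. If $e=[u,w]$ and $q_e=\tilde q_e$, then \eqref{mt} gives
\begin{equation}\label{prop}
\de_{u,e}=\begin{cases}t_{u,e}\tilde t_{u,e}\,(\sigma_w-\de_{w,e}),&w\notin\partial G,\\0,&w\in\partial G.\end{cases}
\end{equation}
The factors $t_{u,e}\tilde t_{u,e}$ in the first line are nonzero meromorphic functions that tend to zero along the imaginary axis. (Lemma~\ref{lem:res}(i) does not use the independence of the lengths.) Fix a point $\rho=iy$ at which all functions under consideration are finite, these factors satisfy
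$$
0<|t_{u,e}\tilde t_{u,e}|\le(2|E|+1)^{-1},
$$
and each $\de_{u,e}$ is nonzero unless it vanishes identically. Below, all functions are evaluated at this point. By Proposition~\ref{prop:Y}, the equality $\de_{u,e}=0$ implies $q_e=\tilde q_e$.

Direct the edges of each covering subtree towards its end outside $S$, or towards any of its ends if all of them lie in $S$. The undirected edges belong to $K$. At most one edge leaves each vertex, and if an edge leaves $u$, then either $u\in S$ or some edge enters $u$.

Call an edge $e$ directed from $u$ to $w$ \emph{active} if $u$ is internal and $(\de_{u,e},\sigma_u)\ne(0,0)$. If $e$ is not active, then $\de_{u,e}=0$, so $q_e=\tilde q_e$. If in addition $w$ is internal, then \eqref{prop}, applied in both directions, gives
\begin{equation}\label{inact}
\de_{w,e}=\sigma_w=0 .
\end{equation}
It suffices to show that there are no active edges.

Call a pair $(u,f)$, where $u$ is internal and $f\in E_u$, \emph{bad} if either $f$ is an active edge leaving $u$, or $f$ is undirected and $|\sigma_u|>2|\de_{u,f}|$. We claim that for every bad pair $(u,f)$ there is an edge $g=[u,u']\ne f$ such that $(u',g)$ is bad. An active edge would then start an infinite walk without backtracking, which is impossible in a finite tree.

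If an active edge enters $u$, take it as $g$. Otherwise we first find an undirected edge $g=[u,u']\ne f$ with
\begin{equation}\label{big}
d:=|\de_{u,g}|>0,\qquad|\sigma_u|\le2|E|\,d .
\end{equation}
Suppose that some edge enters $u$. Then $\sigma_u=0$ by \eqref{inact}, so $f$ leaves $u$ and $\de_{u,f}\ne0$. Hence $\de_{u,g}\ne0$ for some $g\ne f$. This edge does not leave $u$, and it does not enter $u$ by \eqref{inact}. Now suppose that no edge enters $u$. Then all edges of $E_u$ are undirected and $|\sigma_u-\de_{u,f}|>|\sigma_u|/2$, so \eqref{big} holds for some $g\ne f$.

Since $g\in K$ and $d>0$, relation \eqref{prop} shows that $u'$ is internal. By \eqref{prop} and \eqref{big},
$$
|\de_{u',g}|\le d,\qquad|\sigma_{u'}-\de_{u',g}|\ge(2|E|+1)\,d\ge7d .
$$
Thus $(u',g)$ is bad, and the claim is proved. \qed

\bigskip

{\large\bf 5. Examples}

\medskip

\begin{figure}[h!]
\centering
\begin{tikzpicture}
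\draw[thick] (0,2.4) -- node[above right]{$e_1$} (1.2,1.2);
\draw[thick] (0,0) -- node[below right]{$e_2$} (1.2,1.2);
\draw[thick] (1.2,1.2) -- node[above]{$e_3$} (3.2,1.2);
\draw[thick] (3.2,1.2) -- node[above left]{$e_4$} (4.4,2.4);
\draw[thick] (3.2,1.2) -- node[below left]{$e_5$} (4.4,0);
\filldraw (0,2.4) circle (2pt) node[left]{$v_1$};
\filldraw (0,0) circle (2pt) node[left]{$v_2$};
\filldraw (4.4,2.4) circle (2pt) node[right]{$v_4$};
\filldraw (4.4,0) circle (2pt) node[right]{$v_5$};
\filldraw (1.2,1.2) circle (2pt);
\filldraw (3.2,1.2) circle (2pt);
\draw[thick] (10,2.8) -- (10,1.7);
\draw[thick] (9.4,0) -- (8.8,1) -- (10,1.7) -- (11.2,1) -- (10.6,0);
\draw[thick,dashed] (8.8,1) -- node[above left]{$f'$} (8,0);
\draw[thick,dashed] (11.2,1) -- node[above right]{$f''$} (12,0);
\filldraw (10,2.8) circle (2pt) node[right]{$o$};
\foreach \x/\y in {10/1.7, 8.8/1, 11.2/1, 8/0, 9.4/0, 10.6/0, 12/0}
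  \filldraw (\x,\y) circle (2pt);
\end{tikzpicture}
\caption{Examples}
\label{fig}
\end{figure}

The left tree in fig.~\ref{fig} is the one considered in \cite[Section~5]{BS17}. The method of that paper recovers the potential from two spectra for $K=\{e_1,e_4\}$, but not for $K=\{e_1,e_2\}$ or $K=\{e_1,e_3\}$. In both of the latter cases there is no free path for $S=\{v_4\}$. So for rationally independent lengths, the spectra $\Lambda_0$ and $\Lambda_{v_4}$ determine $q$ by Theorem~\ref{thm:crit}. In fact $\varkappa(K)=3$ for any two known edges of this tree, so two suitably chosen spectra always suffice. If $K=\{e_3\}$ and $S=\{v_1\}$, the only free path is $e_4\cup e_5$. Then $q_1$ and $q_2$ are determined, while $q_4$ and $q_5$ are not.

Next, let $G$ be any tree with rationally independent lengths, and fix two boundary vertices $o$ and $v$. Suppose that on every boundary edge not incident to $o$ or $v$, the potential is known on an arbitrarily short segment at the internal end. By Theorem~\ref{thm:crit} and the remark after it, the two spectra $\Lambda_0$ and $\Lambda_o$ determine the potential on the whole tree. Without these segments $b$ spectra are needed.

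Finally, consider the right tree in fig.~\ref{fig}, with all lengths equal to $1$. Let $S=\{o\}$ and $K=E\setminus\{f',f''\}$. There is no free path. Let $q$ equal $1$ on $f'$ and $0$ elsewhere, and let $\tilde q$ equal $1$ on $f''$ and $0$ elsewhere. The reflection of the tree fixes $o$ and takes $q$ to $\tilde q$, so these potentials have the same data. Hence the condition on the lengths in Theorems~\ref{thm:main} and~\ref{thm:crit}, and the condition on $K$ in Theorem~\ref{thm:all}, cannot be omitted.

\end{document}
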